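\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}_{0,5}}
\DeclareMathOperator{\dlog}{dlog}

\title{\bf Pentagon, Pentagram, Pezzotope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
The $E_6$ pezzotope is a product of two pentagons with five disjoint squares
cut off. We find this description inside the moduli space of marked cubic
surfaces. It gives a short proof, entirely by hand, that the real moduli space
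consists of $432$ curvy pezzotopes and that each of them is a positive geometry.
\end{abstract}

\section{Introduction}

Five labeled points can be placed on a circle in $12$ orders, up to rotation and
reflection. These orders index the $12$ curvy pentagons in the real moduli space
$\M(\R)$. They come in complementary pairs, such as the pentagon $12345$ and the
pentagram $13524$. The product of the two cells in such a pair has f-vector
$(25,50,35,10)$, and cutting off five disjoint squares changes this to
$(45,90,60,15)$. This article shows that the resulting polytope governs the
moduli of real cubic surfaces.

We write $Y = Y(3,6)$ for the space of six labeled points in $\PP^2$, no three on
a line and not all on a conic, up to projective transformations. Blowing up the
points identifies $Y$ with the moduli space of marked smooth cubic surfaces.
The Weyl group $W = W(E_6)$ acts on $Y$ over $\R$ by changing the marking, and
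its orbits are the isomorphism classes of surfaces. A \emph{region} is a
connected component of $Y(\R)$. We give a new proof of the main theorem of Early,
Geiger, Panizzut, Sturmfels and Yun \cite[Theorem 10.5]{EGPSY}, including the
description of the regions in the case $n=6$ of \cite[Theorem 8.1]{EGPSY}.

\begin{mainthm}
The moduli space $Y(3,6)$ has $432$ regions, and $W$ permutes them transitively.
For each region $R$ there is a smooth projective compactification $X$ of $Y(3,6)$
such that $(X,\overline{R})$ is a positive geometry and $\overline{R}$ is
homeomorphic, as a cell complex, to the $E_6$ pezzotope. The latter is a simple
$4$-polytope with f-vector $(45,90,60,15)$.
\end{mainthm}

Near $\overline{R}$, our variety $X$ is given by the $u$-equations of
\cite[Theorem 8.2]{EGPSY}, and our canonical form is the one found there.
Corollary \ref{cor:naruki} adds that a single compactification, Naruki's cross
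ratio variety, serves all $432$ regions at once.

The regions and their symmetry are due to Sekiguchi and Yoshida \cite{SY}. The
proof in \cite{EGPSY} builds on that work. It uses machine computations for the
$u$-equations, for the convex realization of the pezzotope, and for the
$W$-orbit of the canonical form. Sturmfels and Telen \cite[Theorem 1.2]{ST} give
a second treatment, which also determines the span of the $432$ forms. It
passes through the Yoshida variety in $\PP^{39}$, the boundary of Naruki's
variety, and the mixed Hodge theory of Brown and Dupont \cite{BD}. Our proof of
Theorem \ref{thm:main} needs none of these. We exhibit one region as a product of
two pentagons, we reach all others with one involution, and we obtain the
boundary by applying one blow-up formula seven times.

Several ingredients have earlier sources. The model $\PP^1\times\PP^1$ for cubic
surfaces is classical, and Schock \cite{Sch} studies six lines in $\PP^2$ by
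blowing up $\overline{\mathcal{M}}_{0,5}\times\overline{\mathcal{M}}_{0,5}$.
Reflections in the walls of a region appear in the hyperbolic picture of
$Y(\R)$; see Heckman and Rieken \cite{HR}. Comparison with a toric variety is
the method of Arkani-Hamed, He and Lam \cite[Section 10]{AHL} for
$\mathcal{M}_{0,n}$. A region of $Y$ is parametrized by an orthant in
\cite[Theorem 10.6]{EGPSY}. The toric view of $u$-equations is due to Calvo
Cortes and Telen, and it is applied to the pezzotope in \cite[Section 9]{ST}.
What we believe to be new is the truncated product, and the resulting derivation
of the $15$ equations from those of the pentagon. We make no claims about $Y(3,7)$.

Section \ref{sec2} fixes coordinates on $\M$, and Section \ref{sec3} places $Y$
inside $\M\times\M$. We count the regions in Section \ref{sec4} and build the
pezzotope in Section \ref{sec5}. Canonical forms appear in Section \ref{sec6}.
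Indices that range over $1,\ldots,5$ are always read modulo $5$.

\section{The Pentagon} \label{sec2}

All of our equations come from the following identity, valid in any commutative ring.

\begin{lem} \label{lem:five}
If $\,\alpha+\beta A = \beta+\alpha B = \gamma+AB = 1$, then
$\,A+\alpha\gamma = B+\beta\gamma = 1$.
\end{lem}

\begin{proof}
We have $A+\alpha(1-AB) = \alpha + A(1-\alpha B) = \alpha+A\beta = 1$. The second
claim is symmetric to the first.
\end{proof}

With the names $(a_1,\ldots,a_5) = (A,\gamma,B,\beta,\alpha)$, the five equations
in the lemma read
\begin{equation} \label{eq:a}
a_i + a_{i-1}a_{i+1} \,=\, 1 \qquad (i=1,\ldots,5).
\end{equation}
These are the familiar relations among the dihedral coordinates on $\M$; see
\cite{Bro}. Namely, for five distinct points $x=(x_1,\ldots,x_5)$ on $\PP^1$,
consider the cross ratio that omits $x_i$:
$$ \pi_i(x) \,=\,
\frac{(x_{i+1}-x_{i+4})(x_{i+2}-x_{i+3})}{(x_{i+1}-x_{i+3})(x_{i+2}-x_{i+4})}. $$
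Each point of $\M$ has a unique representative $x=(1/B,1,A,0,\infty)$, where
$A,B\notin\{0,1\}$ and $AB\neq 1$. Its five cross ratios are
$$ A,\quad 1-AB,\quad B,\quad \frac{1-B}{1-AB},\quad \frac{1-A}{1-AB}. $$
Thus $a_i=\pi_i(x)$ identifies $\M$ with the set of solutions to \eqref{eq:a} in
$(\C^*)^5$. The positive solutions form the open square $0<a_1,a_3<1$.

On a second copy of $\M$, with points $y$, we use the pentagram order. We set
$b_{2j} = \pi_j(y_2,y_4,y_1,y_3,y_5)$. Comparing cross ratios and relabeling
\eqref{eq:a} gives
\begin{equation} \label{eq:b}
\pi_i(y) = \frac{b_i}{b_i-1} \qquad\text{and}\qquad
b_i + b_{i-2}b_{i+2} \,=\, 1 \qquad (i=1,\ldots,5).
\end{equation}
Here the positive solutions form the open square $0<b_1,b_2<1$.

\section{Pentagon Times Pentagram} \label{sec3}

We now trade six points in the plane for five points $(x_i,y_i)$ on $\PP^1\times\PP^1$.

\begin{prop} \label{prop:model}
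There is an isomorphism, defined over $\R$,
$$ Y \,\simeq\, \bigl\{\,(x,y)\in\M\times\M \,:\,
\pi_i(x)\neq\pi_i(y) \text{ for } i=1,\ldots,5\,\bigr\}. $$
\end{prop}

\begin{proof}
Move two of the six points to $(1:0:0)$ and $(0:1:0)$. The others avoid the line
through these two, so they are $(x_k:y_k:1)$ for $k=1,\ldots,4$. Put
$x_5=y_5=\infty$. The remaining freedom is an affine map in $x$ and an affine map
in $y$. No two of the four points lie on a vertical or horizontal line, which
says that $x,y\in\M$.

Every other line is the graph of a M\"obius transformation that fixes $\infty$.
Hence, for $i\leq 4$, the three points with $k\neq i$ are collinear if and only
if $\pi_i(x)=\pi_i(y)$. The smooth conics through $(1:0:0)$ and $(0:1:0)$ are the
graphs of the remaining M\"obius transformations. So, when no three of the six
points are collinear, they lie on a conic if and only if $\pi_5(x)=\pi_5(y)$.
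\end{proof}

Blowing up $(1:0:0)$ and $(0:1:0)$ in $\PP^2$ is the same as blowing up
$(\infty,\infty)$ in $\PP^1\times\PP^1$. The cubic surface is therefore the
blow-up of $\PP^1\times\PP^1$ at the five points $(x_i,y_i)$.

By \eqref{eq:b}, the condition $\pi_i(x)\neq\pi_i(y)$ is the nonvanishing of
\begin{equation} \label{eq:gamma}
\gamma_i \,=\, a_i+b_i-a_ib_i \,=\, 1-(1-a_i)(1-b_i).
\end{equation}

\begin{cor} \label{cor:cell}
The set $R_+=\{a_i>0,\ b_i>0 \text{ for all } i\}$ is a region of $Y$. It is an
open $4$-cube in the coordinates $a_1,a_3,b_1,b_2$.
\end{cor}

\begin{proof}
By Section \ref{sec2}, this set is an open cube and a connected component of
$\M(\R)\times\M(\R)$. On it we have $0<a_i,b_i<1$, so $\gamma_i>0$ for all $i$.
\end{proof}

\section{Mirrors and Euler Characteristic} \label{sec4}

Next we show that all regions look like $R_+$, and we count them.

\begin{lem} \label{lem:mirror}
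The group $W$ acts transitively on the regions.
\end{lem}

\begin{proof}
Two regions are $W$-equivalent as soon as they contain points with isomorphic
cubic surfaces. The pairs $(x,y)\in\R^{10}$ that represent points of $Y$ form the
complement of $25$ walls: $x_i=x_j$, $\,y_i=y_j$, and $\pi_i(x)=\pi_i(y)$. Any two
such pairs are joined by a path that crosses walls finitely often, transversally,
and at general points. It suffices to show that the regions on the two sides of
such a crossing are equivalent. Relabeling the five points, or swapping $x$ and
$y$, does not change the surface. This leaves the two walls $x_1=x_2$ and
$\pi_5(x)=\pi_5(y)$.

Near the crossing, normalize $y_1=0$ and $y_2=\infty$. Put
$r_k=(x_k-x_2)/(x_k-x_1)$ for $k=3,4,5$. On the open set where the $r_k$ are
finite and nonzero, we have the involution
$$ \sigma:\ (x_1,x_2,x_3,x_4,x_5;\ y_3,y_4,y_5)\ \mapsto\
(x_2,x_1,x_3,x_4,x_5;\ r_3y_3,r_4y_4,r_5y_5). $$
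It preserves $Y$ and does not change the cubic surface. Indeed, it is induced by
the birational map $(\xi,\eta)\mapsto\bigl(\xi,\,\eta(\xi-x_2)/(\xi-x_1)\bigr)$ of
$\PP^1\times\PP^1$. This map blows up $(x_1,0)$ and $(x_2,\infty)$, and it
contracts the vertical lines through them to $(x_1,\infty)$ and $(x_2,0)$.

The map $\sigma$ fixes the wall $x_1=x_2$ pointwise and exchanges its two sides.
This settles all walls $x_i=x_j$ and $y_i=y_j$. The equation $\pi_5(x)=\pi_5(y)$
reads $y_3/y_4=r_4/r_3$. Thus $\sigma$ carries a general crossing of that wall to
a general crossing of $y_3=y_4$, and we are done.
\end{proof}

\begin{prop} \label{prop:432}
The number of regions is $432$.
\end{prop}

\begin{proof}
We use the Euler characteristic with compact support $\chi_c$ of semialgebraic
sets. It is additive, and it is multiplicative for a semialgebraic map whose
fibers all have the same $\chi_c$; see \cite[Chapter 4, \S 2]{vdD}. An open
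$d$-cell has $\chi_c=(-1)^d$, so a circle minus $k$ points has $\chi_c=-k$. By
Corollary \ref{cor:cell} and Lemma \ref{lem:mirror}, the number of regions equals
$\chi_c(Y(\R))$.

Project $Y(\R)$ to the first factor $\M(\R)$, which has $\chi_c=(-3)(-4)=12$. The
fiber over $x$ is $\M(\R)$ minus the five curves $\{y:\pi_i(y)=\pi_i(x)\}$. Each
curve is a circle minus four points, with parameter $y_i$. Any two of the curves
meet exactly in $x$, because two of the cross ratios determine a configuration.
The fiber thus has $\chi_c=12-1-5\cdot(-5)=36$, and the total is $12\cdot 36=432$.
\end{proof}

Over $\C$, the same count recovers the value
$\chi(Y)=2\cdot(2-1-5\cdot(-3))=32$, which is derived from a similar fibration in
\cite[Theorem 4.1]{EGPSY}.

\section{Building the Pezzotope} \label{sec5}

Let $U\subset\C^{15}$ be the variety defined by the following equations, for
$i=1,\ldots,5$:
\begin{equation} \label{eq:u}
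\begin{aligned}
\alpha_i \,+\, \beta_i\,\alpha_{i-1}\alpha_{i+1}\,\gamma_{i-1}\gamma_{i+1} &\,=\, 1,\\
\beta_i \,+\, \alpha_i\,\beta_{i-2}\beta_{i+2}\,\gamma_{i-2}\gamma_{i+2} &\,=\, 1,\\
\gamma_i \,+\, \alpha_{i-1}\alpha_{i+1}\,\beta_{i-2}\beta_{i+2}\,
\gamma_{i-2}\gamma_{i-1}\gamma_{i+1}\gamma_{i+2} &\,=\, 1.
\end{aligned}
\end{equation}
These are the $u$-equations of \cite[Theorem 8.2]{EGPSY}, under the dictionary
\begin{equation} \label{eq:dict}
\alpha=(u_9,u_4,u_3,u_6,u_7),\quad \beta=(u_{10},u_2,u_5,u_8,u_1),\quad
\gamma=(u_{11},u_{15},u_{13},u_{14},u_{12}).
\end{equation}
Two variables are \emph{incompatible} if one divides the monomial that is added to
the other. The \emph{$E_6$ pezzotope} is specified combinatorially in
\cite[Section 8]{EGPSY}: it is simple, it has one facet for each variable, and a
set of facets meets if and only if it contains no incompatible pair. We shall
construct this polytope and the variety $U$ together.

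We use standard facts on toric varieties \cite[\S\S 2.4, 4.2]{Ful}. Let $X$ be a
smooth projective toric variety, with simple polytope $P$ and boundary divisors
$D_1,\ldots,D_m$. Write $X_{\geq 0}$ for the closure of the positive orthant of its
torus. The moment map is a homeomorphism $X_{\geq 0}\to P$ that matches torus
orbits with open faces. Blowing up an orbit closure gives another smooth
projective toric variety, whose polytope is a dilate of $P$ with that face truncated.

Adapting a term from \cite{ST}, we call a Zariski open set $V\subset X$ with regular
functions $v_1,\ldots,v_m$, all defined over $\R$, a \emph{positive chart} if
$$ {\rm div}(v_j)=D_j\cap V,\qquad
X_{\geq 0}=\{p\in V(\R): \text{all } v_j(p)\geq 0\},\qquad
v_j\leq 1 \text{ on } X_{\geq 0}. $$
For example, $\C\subset\PP^1$ with the functions $z$ and $1-z$ is a positive chart
for the torus coordinate $z/(1-z)$. Products of positive charts are positive charts.

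\begin{lem} \label{lem:blowup}
Let $a,b$ be two of the functions of a positive chart $V\subset X$ whose divisors
meet, and let $X'$ be the blow-up of $X$ along the intersection of these two
boundary divisors. Then
$$ V' \,=\, \bigl\{\,(p,\alpha,\beta)\in V\times\C^2 \,:\,
\alpha+\beta(1-a)=\beta+\alpha(1-b)=1\,\bigr\} $$
is a positive chart on $X'$, once $a,b$ are replaced by $\alpha$, $\beta$ and
$\gamma=a+b-ab$. On $V'$ we have $a=\alpha\gamma$ and $b=\beta\gamma$.
\end{lem}

\begin{proof}
Over $V$, the blow-up is $\{(p,(\alpha:\beta))\in V\times\PP^1 : a\beta=b\alpha\}$.
Its equation says that the linear forms $\alpha+\beta(1-a)$ and
$\beta+\alpha(1-b)$ agree. Call their common value $\lambda$. Then $V'$ is the
open set $\lambda\neq 0$, with $\lambda$ scaled to $1$. Lemma \ref{lem:five}, for
$A=1-a$ and $B=1-b$, gives $a=\alpha\gamma$ and $b=\beta\gamma$. Since $\gamma$
lies in the ideal $\langle a,b\rangle$, it generates that ideal on $V'$. Hence
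$\gamma$ cuts out the exceptional divisor, while $\alpha$, $\beta$ and the other
$v_j$ cut out the strict transforms of the $D_j$.

Near a point of $X_{\geq 0}$ where $a=b=0$, these functions are two toric
coordinates up to positive factors. So $X'_{\geq 0}$ consists of the points
$(p,(\alpha:\beta))$ of the blow-up with $p\in X_{\geq 0}$ and $\alpha,\beta\geq 0$.
At such a point, $\lambda\geq\max(\alpha,\beta)>0$. It therefore lies in $V'$,
and there $\alpha,\beta,\gamma\in[0,1]$. Conversely, if all functions in the new
list are nonnegative at a real point of $V'$, then so are $a=\alpha\gamma$ and
$b=\beta\gamma$. Thus $p\in X_{\geq 0}$, and the point lies in $X'_{\geq 0}$.
\end{proof}

\begin{thm} \label{thm:toric}
The variety $U$, with its $15$ coordinates, is a positive chart on a smooth
projective toric fourfold $X$. The polytope of $X$ is the $E_6$ pezzotope, and it
arises from a product of two pentagons by truncating five disjoint squares.
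Moreover, $U\cap(\C^*)^{15}\simeq Y$, and this isomorphism identifies the positive
orthant of $X$ with $R_+$.
\end{thm}

\begin{proof}
Start with the chart $\C^4\subset(\PP^1)^4$, with coordinates $a_1,a_3,b_1,b_2$.
Apply Lemma \ref{lem:blowup} to the pair $1-a_1,\,1-a_3$ and then to the pair
$1-b_2,\,1-b_1$. By Lemma \ref{lem:five}, the new chart has ten functions
$a_i,b_i$, and it is defined by their relations in \eqref{eq:a} and \eqref{eq:b}.
The polytope is a product of two pentagons. Now $a_i=0$ forces $a_{i\pm1}=1$, and
$b_i=0$ forces $b_{i\pm2}=1$. Hence the five squares $\{a_i=b_i=0\}$ are pairwise
disjoint. We may therefore apply Lemma \ref{lem:blowup} to the five pairs
$a_i,b_i$ in turn. Let $X$ be the resulting toric variety.

Set $A_i=a_{i-1}a_{i+1}$ and $B_i=b_{i-2}b_{i+2}$. The chart on $X$ is defined by
\begin{equation} \label{eq:chart}
\alpha_i+\beta_iA_i \,=\, \beta_i+\alpha_iB_i \,=\, \gamma_i+A_iB_i \,=\, 1,
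\end{equation}
together with $a_i=1-A_i$ and $b_i=1-B_i$. Given \eqref{eq:chart},
Lemma \ref{lem:five} shows that the last two equations are equivalent to
$a_i=\alpha_i\gamma_i$ and $b_i=\beta_i\gamma_i$. Substituting these into
\eqref{eq:chart} yields \eqref{eq:u}, so the chart is $U$. Its points with nonzero
coordinates correspond to the pairs $(a,b)$ with all $a_i,b_i,\gamma_i\neq 0$.
By \eqref{eq:gamma} these form $Y$, and those with positive coordinates form $R_+$.

It remains to list the faces. The simplicial complex dual to our polytope is the
join of two $5$-cycles, with each edge $\{\alpha_i,\beta_i\}$ subdivided by a new
vertex $\gamma_i$. No simplex of the join contains two of these edges. The
simplices without a new vertex are thus the sets that contain none of the pairs
$$ \{\alpha_j,\alpha_{j+1}\},\qquad \{\beta_j,\beta_{j+2}\},\qquad \{\alpha_j,\beta_j\}. $$
These pairs are the pentagon, the pentagram and the spokes of a Petersen graph.
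The other simplices are obtained by adding $\gamma_i$ to such a set, provided it
lies in $\{\alpha_i,\beta_i,\alpha_{i\pm2},\beta_{i\pm1}\}$. Altogether, we get
exactly the sets with no incompatible pair in \eqref{eq:u}.
\end{proof}

Each truncation replaces a square by a $3$-cube. The f-vector of the pezzotope is hence
\begin{equation} \label{eq:f}
(25,50,35,10)\,+\,5\cdot(4,8,5,1) \,=\, (45,90,60,15).
\end{equation}

\section{Canonical Forms} \label{sec6}

We recall the definition of Arkani-Hamed, Bai and Lam \cite{ABL}, in the form of
\cite[Section 2]{Lam}. Let $Z$ be an irreducible projective variety of dimension
$d$, defined over $\R$, and let $F\subset Z(\R)$ be a semialgebraic set that is
the closure of its interior, an oriented $d$-manifold. Each component of the
Zariski closure of $\partial F$, with its part of $\partial F$ and the induced
orientation, is a pair of the same kind, called a \emph{boundary component}.
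A point is a \emph{positive geometry}, with canonical form $\pm1$. For $d>0$, the
pair $(Z,F)$ is a \emph{positive geometry} if its boundary components are, and
there is a unique nonzero rational $d$-form on $Z$ that has simple poles along
them, no other poles, and their canonical forms as residues. This is the
\emph{canonical form} of $(Z,F)$. All varieties in our recursion will be smooth.

\begin{thm} \label{thm:main}
The moduli space $Y(3,6)$ has $432$ regions, and $W$ permutes them transitively.
For each region $R$ there is a smooth projective compactification $X$ of $Y(3,6)$
such that $(X,\overline{R})$ is a positive geometry and $\overline{R}$ is
homeomorphic, as a cell complex, to the $E_6$ pezzotope. The latter is a simple
$4$-polytope with f-vector $(45,90,60,15)$.
\end{thm}

\begin{proof}
The first sentence is Lemma \ref{lem:mirror} and Proposition \ref{prop:432}, and
the last is \eqref{eq:f}. By transitivity we may assume $R=R_+$. Take $X$ from
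Theorem \ref{thm:toric}. Then $Y$ is open in $X$, and the moment map identifies
$\overline{R}=X_{\geq 0}$ with the pezzotope.

Nonnegative parts of toric varieties are positive geometries
\cite[Section 5.6]{ABL}. Here is the argument. Let $F$ be an oriented $d$-face of
$X_{\geq 0}$ and $X_F$ its orbit closure. Choose a basis $t_1,\ldots,t_d$ of
characters for the torus of $X_F$, and put
$$ \Omega_F \,=\, \pm\dlog t_1\wedge\cdots\wedge\dlog t_d, $$
with the sign that makes $\Omega_F$ positive on the interior of $F$. A change of
basis has determinant $\pm1$, so $\Omega_F$ is well defined. It is regular on the
torus. Given a facet $G$ of $F$, choose the basis so that $t_1$ vanishes to order
one on $X_G$ and $t_2,\ldots,t_d$ restrict to a basis for $X_G$. We see that
$\Omega_F$ has a simple pole along $X_G$ with residue $\Omega_G$, where boundaries
are oriented with the inward normal first. Uniqueness holds because a smooth
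projective rational variety of dimension $d>0$ has no nonzero regular $d$-form.
Induction on $d$ finishes the proof.
\end{proof}

\begin{rmk}
Our torus has the coordinates $t_k=z_k/(1-z_k)$, where
$(z_1,z_2,z_3,z_4)=(a_1,a_3,b_1,b_2)$. So the canonical form of $R_+$ is that of a cube:
$$ \Omega \,=\, \frac{da_1\wedge da_3\wedge db_1\wedge db_2}
{a_1(1-a_1)\,a_3(1-a_3)\,b_1(1-b_1)\,b_2(1-b_2)}. $$
Under \eqref{eq:dict}, the form in the proof of \cite[Theorem 10.5]{EGPSY} becomes
$\dlog(t_3/a_1)\wedge\dlog t_1\wedge\dlog(1/t_2)\wedge\dlog(a_2/t_4)$. This equals
$\Omega$, since $a_1$ and $a_2$ depend only on $t_1,t_2$.
\end{rmk}

We close with a supplement, which removes the dependence of $X$ on the region.
On a marked cubic surface, take any line and four pairwise disjoint lines that
meet it. The cross ratio of the four intersection points is a map
$Y\to\PP^1\setminus\{0,1,\infty\}$, said to be of \emph{type I}. Let
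$\overline{Y}$ be the closure of the image of $Y$ in a product of copies of
$\PP^1$, one for each such map. The action of $W$ extends to $\overline{Y}$. We
quote Naruki's theorem \cite{Nar}, as stated in \cite[Section 1]{HKT}: the variety
$\overline{Y}$ is a smooth compactification of $Y$ whose boundary has simple
normal crossings.

\begin{cor} \label{cor:naruki}
Theorem \ref{thm:main} holds with $X=\overline{Y}$ for all $432$ regions.
\end{cor}

\begin{proof}
Again it suffices to treat $R_+$. We first show that $U$ is open in $\overline{Y}$.
The horizontal and vertical lines through the points $(x_i,y_i)$ exhibit every
cross ratio of $x$ or of $y$ as one of type I. The change of marking $\sigma$
turns $y_3/y_4$ into $(y_3/y_4)/(r_4/r_3)$. After relabeling, it follows that the
quotient of any cross ratio of $x$ by the same cross ratio of $y$ has type I. For
$s=\pi_i(x)$ and $t=\pi_i(y)$, three such quotients are
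$$ \frac{1-1/s}{1-1/t} = 1-\frac{1}{\alpha_i},\qquad
\frac{s}{t} = 1-\frac{1}{\beta_i},\qquad \frac{1-s}{1-t} = 1-\gamma_i. $$
So our $15$ coordinates extend to morphisms $\overline{Y}\to\PP^1$, and they map the
open set where they are all finite to $U$. Conversely, let $f$ be of type I. After
reordering its four points, we have $0<f<1$ on the connected set $R_+$. Since $f$
is a unit on $Y$, it is a unit on $U$ times a Laurent monomial in the $15$
coordinates. Approaching an interior point of each facet shows that no exponent
is negative. Hence $f$ is regular on $U$, and we obtain the inverse morphism.

Now let $F$ be a $d$-face of $\overline{R_+}\subset U$, and let $Z_F$ be the closure of
$X_F\cap U$ in $\overline{Y}$. This variety is rational, and it is smooth by
Naruki's theorem. The proof of Theorem \ref{thm:main} applies to $(Z_F,F)$,
provided that $\Omega_F$ has no pole along a prime divisor $E\subset Z_F$ that is
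disjoint from $U$.

The birational map $\varphi:Z_F\dashrightarrow X_F$ is defined at the general
point of $E$, and it sends this point into $O\setminus U$ for some torus orbit
$O$, of dimension $k$ say. Every orbit meets $X_{\geq 0}\subset U$, so
$\dim\varphi(E)<k$. In toric coordinates near $O$ we have
$\Omega_F=\dlog w_1\wedge\cdots\wedge\dlog w_{d-k}\wedge\theta$, where $\theta$ is
a regular $k$-form. If $e$ is a local equation for $E$, then each
$\varphi^*\dlog w_j$ is an integer multiple of $\dlog e$ plus a regular form. The
pole along $E$ is thus at most simple, and its residue has the factor
$(\varphi^*\theta)|_E$. That factor is zero because $\dim\varphi(E)<k$. So there
is no pole.
\end{proof}

\end{document}
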